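\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand\bc{{\mathbb C}}
\newcommand\br{{\mathbb R}}
\newcommand\bq{{\mathbb Q}}
\newcommand\bz{{\mathbb Z}}
\newcommand\bp{{\mathbb P}}
\newcommand\scc{{\mathscr C}}
\newcommand\sch{{\mathscr H}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator\gl{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Topology of two conjugate real line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no computer calculation, of a theorem of Artal, Carmona, Cogolludo and Marco: two real arrangements of eleven lines, conjugate over $\bq(\sqrt5)$, share their combinatorics and are embedded differently in the complex projective plane.
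\end{abstract}

\maketitle

\section{Introduction}

G.~Rybnikov \cite{Ry} showed that the combinatorics of a line arrangement in $\bp^2:=\bc\bp^2$ does not determine its topology. The first example with real equations is due to E.~Artal, J.~Carmona, J.I.~Cogolludo and M.~Marco \cite[Theorem~5.3]{ACCM}. It consists of two arrangements $\sch^\pm$ of eleven lines, conjugate over $\bq(\sqrt5)$, such that no homeomorphism of $\bp^2$ takes one onto the other. Their proof adapts the theorem of \cite{ACC} on the topological invariance of braid monodromy, and maps the two monodromies to a finite matrix group. A computer then checks that two subgroups of order $30000$ are not conjugate under a group of order $115200$.

Other pairs have since been found with the linking invariant of \cite{AFG}. B.~Guerville-Ball\'e \cite{Gu} obtained conjugate pairs over the fifth cyclotomic field, and with J.~Viu-Sos \cite{GV} he obtained real pairs for which the invariant is computed by hand. The former are not real, and the latter are defined over $\bq$, so they are not conjugate. As noted in \cite{GV}, the linking invariant does not separate $\sch^+$ from $\sch^-$. We know of no proof for this pair other than the original one.

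The purpose of this note is to give an elementary proof. It starts from the homotopy sequence of a fibration and Artin's action of braids on a free group, and it assumes no result of the papers above. The following outline indicates what is kept from \cite{ACCM} and what is replaced.

\begin{itemize}
\item We begin with the subarrangements $\scc^\pm\subset\sch^\pm$ of ten lines introduced in \cite{ACCM}. As observed there, their complements are fibered, and the monodromy is made up of the braids $\sigma_1\sigma_3$ and $\sigma_2\sigma_4$.

\item We also use the Burau representation, whose application to plane curves goes back to A.~Libgober \cite{Li}. Instead of reducing it to a finite field, we set $t=-1$ and work over $\br$. For the two braids above it splits into two Galois conjugate planes, and the monodromy group is discrete on exactly one of them.

\item A homeomorphism respecting the labels of the lines has to preserve that plane. Reducing a single vector modulo $2$ shows that it cannot. This replaces the invariance theorem of \cite{ACC}, the discussion of orientations and the computer calculation.

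\item Finally, as in \cite{ACCM}, the eleventh line forces every homeomorphism to respect the labels.
\end{itemize}

The splitting is well known in another setting. The two braids lift to the multitwists that generate the affine group of the double pentagon (W.~Thurston \cite{Th}, W.~Veech \cite{Ve}). The planes are the eigenspaces of real multiplication (C.~McMullen \cite{Mc}), and the discrete group is a Hecke group \cite{He}. Our congruence corresponds to the fact that the affine group permutes the five regular Weierstrass points through a dihedral group, see \cite{GP}. None of this theory is needed below. What we believe to be new is its application to arrangements.

The same argument shows that no isomorphism between the fundamental groups of the complements of $\scc^+$ and $\scc^-$ is the identity on homology, a question left open in \cite[\S4]{ACCM}. We do not decide whether the groups of $\sch^+$ and $\sch^-$ are isomorphic.

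\section{An arrangement over a quadratic field}

The \emph{combinatorics} of an arrangement is the list of its sets of concurrent lines. An \emph{automorphism} of the combinatorics is a permutation of the lines that preserves this list.

\begin{dfn}[{\cite[\S3]{ACCM}}]
Let $\gamma^2+\gamma=1$. Let $M_1$ be the line at infinity of $\bc^2\subset\bp^2$, and put
\begin{gather*}
M_2: x=0,\qquad M_3: x=1,\qquad M_4: x=-\gamma-1,\qquad M_5: x=\gamma+2,\\
L_1: y=x,\quad L_2: y=\gamma(x-1),\quad L_3: y=\gamma x+1,\quad L_4: y=1,\quad L_5: y=0.
\end{gather*}
For $\gamma=\frac{-1\pm\sqrt5}{2}$ these ten lines form the arrangement $\scc^\pm$. We write $y=y_j(x)$ for the equation of $L_j$, and we omit the superscript $\pm$ when both cases are treated at once.
\end{dfn}

The five lines $M_i$ pass through a point $O$ that lies on no $L_j$. The next table locates $M_i\cap L_j$. It gives the slope of $L_j$ if $i=1$, and the $y$-coordinate of the point otherwise.
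\begin{equation}\label{table}
\begin{array}{c|ccccc}
 & L_1 & L_2 & L_3 & L_4 & L_5\\ \hline
M_1 & 1 & \gamma & \gamma & 0 & 0\\
M_2 & 0 & -\gamma & 1 & 1 & 0\\
M_3 & 1 & 0 & \gamma+1 & 1 & 0\\
M_4 & -\gamma-1 & -\gamma-1 & 0 & 1 & 0\\
M_5 & \gamma+2 & 1 & \gamma+2 & 1 & 0
\end{array}
\end{equation}
Thus the four lines $L_j$ with $j\ne i$ meet in pairs on $M_i$, and this accounts for all ten points $L_j\cap L_k$.

\begin{rem}
The table determines the real pictures. At $x=\frac12$ the values $y_1,\dots,y_5$ are $\frac12,-\frac\gamma2,1+\frac\gamma2,1,0$. List the indices $j$ by decreasing value of $y_j(x)$. Each time the real number $x$ crosses a vertical line, the two pairs that meet on it are exchanged. From left to right, with the list for $x=\frac12$ in bold, we get
\begin{equation}\label{wiring}
\begin{array}{cccccccccc}
\scc^+: & 45321 & \overset{M_4}{|} & 43512 & \overset{M_2}{|} & \mathbf{34152} & \overset{M_3}{|} & 31425 & \overset{M_5}{|} & 13245,\\[4pt]
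\scc^-: & 23451 & \overset{M_2}{|} & 24315 & \overset{M_5}{|} & \mathbf{42135} & \overset{M_4}{|} & 41253 & \overset{M_3}{|} & 14523.
\end{array}
\end{equation}
In both rows the first and third bars exchange the positions $(2,3)$ and $(4,5)$. The second and fourth bars exchange the positions $(1,2)$ and $(3,4)$.
\end{rem}

\section{Two invariant planes}

\begin{ntn}
Let $\one:=(1,1,1,1,1)$ and $V:=\br^5/\br\one$. Define $a,b\in\gl(V)$ by
\begin{align*}
a(c_1,\dots,c_5)&:=(2c_1-c_2,\ c_1,\ 2c_3-c_4,\ c_3,\ c_5),\\
b(c_1,\dots,c_5)&:=(c_1,\ 2c_2-c_3,\ c_2,\ 2c_4-c_5,\ c_4).
\end{align*}
Let $\varphi:=\frac{1+\sqrt5}2$ and $\bar\varphi:=\frac{1-\sqrt5}2$ be the roots of $\lambda^2=\lambda+1$. For each root $\lambda$, let $E_\lambda\subset V$ be spanned by
\[
u_\lambda:=(1,0,0,\lambda,\lambda),\qquad v_\lambda:=(\lambda,\lambda,0,0,1).
\]
\end{ntn}

The four vectors $u_\lambda,v_\lambda$ form a basis of the hyperplane $c_3=0$ of $\br^5$, so $V=E_\varphi\oplus E_{\bar\varphi}$. From $\lambda^2=\lambda+1$ we obtain
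\[
au_\lambda=u_\lambda+\lambda v_\lambda-\lambda\one,\quad av_\lambda=v_\lambda,\quad
bu_\lambda=u_\lambda,\quad bv_\lambda=v_\lambda-\lambda u_\lambda+\lambda\one .
\]
Hence $a$ and $b$ preserve $E_\lambda$, and act on it by the matrices
\[
A_\lambda:=\begin{pmatrix}1&0\\ \lambda&1\end{pmatrix},\qquad
B_\lambda:=\begin{pmatrix}1&-\lambda\\ 0&1\end{pmatrix}.
\]

Part (i) of the next lemma is due to Hecke \cite{He}. We include a proof by means of four nonnegative matrices that can be found in \cite{DL}.

\begin{lem}\label{hecke}
{\rm(i)} Every bounded subgroup of $\langle -I,A_\varphi,B_\varphi\rangle$ is finite.

{\rm(ii)} The matrix $A_{\bar\varphi}^2B_{\bar\varphi}^2$ generates an infinite bounded group.
\end{lem}

\begin{proof}
(i) The matrices $S:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $U:=\left(\begin{smallmatrix}\varphi&-1\\1&0\end{smallmatrix}\right)$ satisfy $S^2=U^5=-I$. For $k=1,2,3,4$, the products $-U^kS$ are
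\[
\begin{pmatrix}1&\varphi\\0&1\end{pmatrix},\quad
\begin{pmatrix}\varphi&\varphi\\1&\varphi\end{pmatrix},\quad
\begin{pmatrix}\varphi&1\\ \varphi&\varphi\end{pmatrix},\quad
\begin{pmatrix}1&0\\ \varphi&1\end{pmatrix}.
\]
So $\langle S,U\rangle$ contains $-I,A_\varphi,B_\varphi$, and each of its elements has the form $\pm S^iWS^j$, where $W$ is a possibly empty product of these four matrices. Multiplication by $S$ permutes entries up to sign. Therefore every entry has the form $\pm(m+n\varphi)$ with integers $m,n\ge0$. A bounded interval contains only finitely many such numbers.

(ii) The matrix $A_\lambda^2B_\lambda^2$ has determinant $1$ and trace $2-4\lambda^2$. For $\lambda=\bar\varphi$ the trace lies in $(-2,2)$, so the matrix is similar to a rotation. Its order is infinite, because its Galois conjugate has trace $2-4\varphi^2<-2$.
\end{proof}

\begin{prop}\label{plane}
Let $K^+$ and $K^-$ be subgroups of $\langle -1,a,b\rangle$, both containing $a^2$ and $b^2$. If $\Theta\in\gl(V)$ satisfies $\Theta K^-\Theta^{-1}=K^+$, then $\Theta(E_\varphi)=E_\varphi$.
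\end{prop}

\begin{proof}
Let $\Psi:E_\varphi\to E_{\bar\varphi}$ be $\Theta$ followed by the projection along $E_\varphi$. Then $\Psi k=(\Theta k\Theta^{-1})\Psi$ for $k\in K^-$, so the image of $\Psi$ is invariant under $K^+$. This image is not a line, since $A_{\bar\varphi}^2$ and $B_{\bar\varphi}^2$ have no common eigenvector. If $\Psi$ were bijective, it would conjugate $K^-|_{E_\varphi}$ onto $K^+|_{E_{\bar\varphi}}$, which contradicts Lemma~\ref{hecke}. Hence $\Psi=0$.
\end{proof}

\section{Topology of the ordered arrangements}

Put $D:=\bc\setminus\{0,1,-\gamma-1,\gamma+2\}$, so that
\[
X:=\bp^2\setminus\bigcup\scc=\{(x,y)\in D\times\bc \mid y\ne y_1(x),\dots,y_5(x)\}.
\]
By \eqref{table} the five points $y_j(x)$ are distinct for $x\in D$. The projection $X\to D$ is therefore a locally trivial fibration. Since $\pi_2(D)=0$, it gives an exact sequence
\[
1\longrightarrow F\longrightarrow G\longrightarrow\pi_1(D)\longrightarrow1,
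\]
where $G:=\pi_1(X)$ is based at $(\frac12,-\sqrt{-1})$ and $F$ is the group of the fiber $x=\frac12$. The group $F$ is free on meridians $\mu_1,\dots,\mu_5$, where $\mu_k$ goes straight towards the $k$-th largest puncture, circles it counterclockwise and returns. The lines they encircle are given by the bold lists in \eqref{wiring}.

We use the classical description of this extension, see \cite{CS} and \cite[\S1.4]{Bi}. As $x$ runs along the image in $D$ of a loop $g\in G$, the points $y_j(x)$ describe a braid. Up to an inner automorphism of $F$, the map $f\mapsto g^{-1}fg$ is the automorphism induced by that braid. The half-twist $\sigma_k$ induces
\begin{equation}\label{artin}
\mu_k\mapsto\mu_k\mu_{k+1}\mu_k^{-1},\qquad \mu_{k+1}\mapsto\mu_k,\qquad \mu_i\mapsto\mu_i\quad(i\ne k,k+1).
\end{equation}

\begin{dfn}
Let $\ell_j:F\to\bz$ be the winding number around $L_j$, and let $\varepsilon:=(-1)^{\ell_1+\dots+\ell_5}$. A \emph{cocycle} is a map $c:F\to\br$ such that
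\begin{equation}\label{cocycle}
c(ff')=c(f)+\varepsilon(f)c(f')\qquad\text{for all } f,f'\in F.
\end{equation}
\end{dfn}

Since $F$ is free, $c\mapsto(c(\mu_1),\dots,c(\mu_5))$ identifies the space of cocycles with $\br^5$. The cocycle $1-\varepsilon$ corresponds to $2\cdot\one$. So every automorphism of $F$ that preserves $\varepsilon$ acts on $V$ by precomposition. This applies to the inner automorphisms and to \eqref{artin}, and hence to the conjugations by elements of $G$. Let $K\subset\gl(V)$ be the group of transformations given by these conjugations.

\begin{prop}\label{monodromy}
For both arrangements, $\langle a^2,b^2\rangle\subset K\subset\langle -1,a,b\rangle$.
\end{prop}

\begin{proof}
For $f,g\in F$, formula \eqref{cocycle} gives
\[
c(g^{-1}fg)=\varepsilon(g)\bigl(c(f)-c(g)(1-\varepsilon(f))\bigr).
\]
Thus the inner automorphisms of $F$ give the subgroup $\{\pm1\}$ of $K$. It also gives $c(\mu_k\mu_{k+1}\mu_k^{-1})=2c(\mu_k)-c(\mu_{k+1})$, so $\sigma_1\sigma_3$ acts as $a$ and $\sigma_2\sigma_4$ acts as $b$.

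Every loop in $D$ based at $\frac12$ is homotopic to a chain of real segments and small half-circles centered at the four punctures. Along a segment the points $y_j(x)$ stay real and keep their order. Along a half-circle centered at $x_0$, two points that collide at $x_0$ make a half-turn around each other. They turn in the same sense as $x$, because their difference is a constant multiple of $x-x_0$. By \eqref{wiring}, each half-circle therefore contributes $(\sigma_1\sigma_3)^{\pm1}$ or $(\sigma_2\sigma_4)^{\pm1}$. This proves the second inclusion. The loops around the two punctures next to $\frac12$ give $(\sigma_1\sigma_3)^2$ and $(\sigma_2\sigma_4)^2$, which proves the first.
\end{proof}

\begin{thm}\label{ordered}
No homeomorphism of $\bp^2$ maps each line of $\scc^+$ onto the line of $\scc^-$ with the same label.
\end{thm}

\begin{proof}
Suppose that $h$ is such a homeomorphism. After a change of base point it induces an isomorphism $\theta:G^+\to G^-$. We reach a contradiction in three steps.

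\begin{step}\label{s1}
We have $\theta(F^+)=F^-$, and $\ell_j^-\circ\theta=\pm\ell_j^+$ on $F^+$ for each $j$.
\end{step}

Let $Y:=\bp^2\setminus\bigcup_i M_i=D\times\bc$. The kernel of $G\to\pi_1(Y)$ is $F$. The map $(x,y)\mapsto(x,y-y_j(x))$ identifies $Y\setminus L_j$ with $D\times\bc^*$, so the kernel of $G\to\pi_1(Y\setminus L_j)$ is $\ker\ell_j\subset F$. Since $h$ maps $Y^+$ onto $Y^-$ and $L_j^+$ onto $L_j^-$, the isomorphism $\theta$ matches these kernels. Finally, two epimorphisms onto $\bz$ with the same kernel agree up to sign.

\begin{step}\label{s2}
The map $c\mapsto c\circ\theta$ induces an element $\Theta\in\gl(V)$ that preserves $E_\varphi$.
\end{step}

By Step~\ref{s1} we have $\varepsilon^-\circ\theta=\varepsilon^+$. Hence $c\mapsto c\circ\theta$ is a linear bijection from the cocycles of $F^-$ to those of $F^+$, and it sends $1-\varepsilon^-$ to $1-\varepsilon^+$. This defines $\Theta$. Since $\theta$ turns conjugation by $g$ into conjugation by $\theta(g)$, we have $\Theta K^-\Theta^{-1}=K^+$. Now apply Propositions~\ref{monodromy} and~\ref{plane}.

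\begin{step}\label{s3}
The vector $\Theta(u_\varphi)$ does not lie in $E_\varphi$.
\end{step}

Let $c$ be the cocycle of $F^-$ with coordinates $u_\varphi=(1,0,0,\varphi,\varphi)$. By \eqref{cocycle}, it takes values in $\bz[\varphi]$ and becomes a homomorphism modulo $2\bz[\varphi]$. The generators of $F^-$ encircle $L_4,L_2,L_1,L_3,L_5$, in this order, so
\[
c\equiv\ell_4^-+\varphi\,\ell_3^-+\varphi\,\ell_5^-\pmod{2\bz[\varphi]}.
\]
By Step~\ref{s1}, $c\circ\theta\equiv\ell_4^++\varphi\,\ell_3^++\varphi\,\ell_5^+$. The generators of $F^+$ encircle $L_3,L_4,L_1,L_5,L_2$, so the coordinates $w_k\in\bz[\varphi]$ of $c\circ\theta$ satisfy
\[
(w_1,\dots,w_5)\equiv(\varphi,1,0,\varphi,0)\pmod{2\bz[\varphi]}.
\]
The linear equation $w_4-w_3=\varphi(w_1-w_2)$ holds for $u_\varphi$, $v_\varphi$ and $\one$, and hence for every vector whose class is in $E_\varphi$. For $c\circ\theta$ it would give $\varphi\equiv\varphi(\varphi-1)=1$. This is false, as $1,\varphi$ is a $\bz$-basis of $\bz[\varphi]$.

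\smallskip
Steps~\ref{s2} and~\ref{s3} contradict each other.
\end{proof}

The following by-product is not needed for the main theorem. In it, the abelianizations of $G^+$ and $G^-$ are identified by matching the meridians of lines with the same label.

\begin{cor}
No isomorphism $\theta:G^+\to G^-$ induces the identity on the abelianizations.
\end{cor}

\begin{proof}
For such a $\theta$, the image of $\theta(F^+)$ in the free group $\pi_1(D^-)$ is finitely generated and normal. It lies in the commutator subgroup, so it has infinite index. By Schreier's theorem \cite[\S I.3]{LS}, a finitely generated normal subgroup of infinite index in a free group is trivial. Hence $\theta(F^+)\subset F^-$, and equality follows by considering $\theta^{-1}$. The hypothesis also gives $\ell_j^-\circ\theta=\ell_j^+$. So the conclusion of Step~\ref{s1} holds, and Steps~\ref{s2} and~\ref{s3} use nothing else about the isomorphism $\theta$.
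\end{proof}

\section{The eleventh line}

Following \cite[\S5]{ACCM}, let $\sch^\pm:=\scc^\pm\cup\{N^\pm\}$, where
\[
N:\ \gamma x+(\gamma+1)y+1=0,\qquad\text{that is,}\qquad y=(\gamma-1)x-\gamma .
\]
The line $N$ adds to \eqref{table} the column $(\gamma-1,\,-\gamma,\,-1,\,0,\,-\gamma-1)$. Thus it contains the triple point $N\cap M_2\cap L_2$ and the quadruple point $N\cap M_4\cap L_3\cap L_5$, and it meets the other five lines at double points. All incidences are the same for the two values of $\gamma$, so $\sch^+$ and $\sch^-$ have a common combinatorics $\sch$.

\begin{prop}\label{rigid}
The identity is the only automorphism of $\sch$.
\end{prop}

\begin{proof}
An automorphism fixes $O$, the only point of multiplicity $5$, so it permutes the $M_i$. The only intersection points outside the $M_i$ are $N\cap L_1$ and $N\cap L_4$, so it preserves $N$ and $\{L_1,L_4\}$. Then it fixes the triple point and the quadruple point of $N$, and hence the lines $M_2$ and $M_4$.

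By \eqref{table}, $L_i$ is the only one of $L_1,\dots,L_5$ that meets none of the others on $M_i$. So the indices of the $L_i$ and of the $M_i$ undergo the same permutation. This permutation fixes $2$ and $4$, and it preserves $\{1,4\}$. It also fixes $5$, because $L_2\cap L_4\in M_5$. Hence it is the identity.
\end{proof}

\begin{thm}
The real arrangements $\sch^+$ and $\sch^-$ are conjugate over $\bq(\sqrt5)$ and have the same combinatorics, but the pairs $(\bp^2,\bigcup\sch^+)$ and $(\bp^2,\bigcup\sch^-)$ are not homeomorphic.
\end{thm}

\begin{proof}
Only the last assertion remains. The intersection points of an arrangement are the points where its union is not a topological surface. The lines are the closures of the connected components of the rest of the union. A homeomorphism of pairs therefore maps lines onto lines and induces an automorphism of $\sch$. By Proposition~\ref{rigid} it respects all labels, which Theorem~\ref{ordered} forbids.
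\end{proof}

\begin{rem}
Galois conjugation exchanges $E_\varphi$ and $E_{\bar\varphi}$. The two planes are told apart only in Lemma~\ref{hecke}, which uses the order of the real numbers.
\end{rem}

\begin{thebibliography}{ACCM}

\bibitem[ACC]{ACC} E.~Artal Bartolo, J.~Carmona Ruber and J.I.~Cogolludo Agust\'in, \emph{Braid monodromy and topology of plane curves}, Duke Math. J. \textbf{118} (2003), 261--278.

\bibitem[ACCM]{ACCM} E.~Artal Bartolo, J.~Carmona Ruber, J.I.~Cogolludo Agust\'in and M.~Marco Buzun\'ariz, \emph{Topology and combinatorics of real line arrangements}, Compos. Math. \textbf{141} (2005), 1578--1588.

\bibitem[AFG]{AFG} E.~Artal Bartolo, V.~Florens and B.~Guerville-Ball\'e, \emph{A topological invariant of line arrangements}, arXiv:1407.3387.

\bibitem[Bi]{Bi} J.S.~Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Stud. 82, Princeton University Press, 1974.

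\bibitem[CS]{CS} D.C.~Cohen and A.I.~Suciu, \emph{The braid monodromy of plane algebraic curves and hyperplane arrangements}, Comment. Math. Helv. \textbf{72} (1997), 285--315.

\bibitem[DL]{DL} D.~Davis and S.~Leli\`evre, \emph{Periodic paths on the pentagon, double pentagon and golden L}, arXiv:1810.11310.

\bibitem[Gu]{Gu} B.~Guerville-Ball\'e, \emph{An arithmetic Zariski 4-tuple of twelve lines}, Geom. Topol. \textbf{20} (2016), 537--553.

\bibitem[GV]{GV} B.~Guerville-Ball\'e and J.~Viu-Sos, \emph{Configurations of points and topology of real line arrangements}, Math. Ann. \textbf{374} (2019), 1--35.

\bibitem[GP]{GP} R.~Guti\'errez-Romo and A.~Pardo, \emph{Permutation of periodic points of Veech surfaces in $\mathcal H(2)$}, arXiv:2111.13638.

\bibitem[He]{He} E.~Hecke, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch ihre Funktionalgleichung}, Math. Ann. \textbf{112} (1936), 664--699.

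\bibitem[Li]{Li} A.~Libgober, \emph{Invariants of plane algebraic curves via representations of the braid groups}, Invent. Math. \textbf{95} (1989), 25--30.

\bibitem[LS]{LS} R.C.~Lyndon and P.E.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Mc]{Mc} C.T.~McMullen, \emph{Billiards and Teichm\"uller curves on Hilbert modular surfaces}, J. Amer. Math. Soc. \textbf{16} (2003), 857--885.

\bibitem[Ry]{Ry} G.~Rybnikov, \emph{On the fundamental group of the complement of a complex hyperplane arrangement}, Funct. Anal. Appl. \textbf{45} (2011), 137--148.

\bibitem[Th]{Th} W.P.~Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

\bibitem[Ve]{Ve} W.A.~Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. \textbf{97} (1989), 553--583.

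\end{thebibliography}

\end{document}
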